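\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}

\title[A short proof of uniqueness of WPE metrics]{A short proof of the uniqueness of warped product Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 53B20}

\begin{abstract}
He, Petersen and Wylie showed that a complete warped product Einstein metric whose fiber is a simply connected space form is determined up to isometry by its base, its dimension and its Einstein constant. We give a short, elementary proof. It needs neither their structure theory for the space of warping functions nor a passage to the universal cover. Instead we follow the level sets of the quotient of the two warping functions being compared. We also recover their two results on uniqueness of the warping function.
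\end{abstract}

\maketitle

\section{Introduction}

Warped products are one of the few settings in which the Einstein equation reduces to a manageable problem on a space of lower dimension, see \cite[Chapter 9]{Besse} and \cite{KK}. It is natural to ask how much of the Einstein metric this smaller space remembers. In this note we give a simpler proof of the answer found by He, Petersen and Wylie in \cite{HPWuniq}.

All manifolds are connected, and we follow the conventions of \cite{HPWuniq}. Let $(M,g)$ be a Riemannian manifold, possibly with boundary, let $w\geq 0$ be a smooth function with $w^{-1}(0)=\partial M$, and let $(F^m,g_F)$ be complete. We write $M\times_w F$ for $M\times F$ with the metric $g+w^2g_F$. The fibers over $\partial M$ are collapsed to points, and the result is required to be smooth. By the formulas for the Ricci tensor of a warped product \cite[9.106]{Besse}, this metric is $\lambda$-Einstein exactly when
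\begin{eqnarray}
\Hess w &=& w\,q, \qquad \text{where } q=\tfrac{1}{m}\left(\Ric^M-\lambda g\right), \label{eqn:base}\\
\Ric^F &=& \left(w\Delta w+(m-1)|\nabla w|^2+\lambda w^2\right)g_F. \label{eqn:fiber}
\end{eqnarray}
In particular, (\ref{eqn:fiber}) says that the fiber is Einstein, with a constant that can be read off at any one point of the base.

\begin{thm}[{\cite[Theorem 1.1]{HPWuniq}}]\label{thm:Uniqueness}
Let $(M,g)$ be complete, and suppose that $E_1=M\times_{w_1}F_1^m$ and $E_2=M\times_{w_2}F_2^m$ are $\lambda$-Einstein, where $F_1$ and $F_2$ are simply connected space forms. Then $E_1$ and $E_2$ are isometric.
\end{thm}

As in \cite{HPWuniq}, when $m=1$ and $\partial M\neq\emptyset$ the fibers are understood to be circles. Nothing is assumed about the fundamental group of $M$.

Denote by $W$ the vector space of all smooth solutions of (\ref{eqn:base}), and by $\mu(w)$ the coefficient of $g_F$ in (\ref{eqn:fiber}). Both make sense for every real $m>0$. The difficulty in the theorem is that $w_1$ and $w_2$ can be linearly independent in $W$.

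\begin{example}[{\cite[Example 1.2]{HPWuniq}}]\label{ex:line}
Take $M=\Real$ and $\lambda=-m$. Both $\Real\times_{e^t}\Real^m$ and $\Real\times_{\cosh t}H^m$ are $\lambda$-Einstein. They are two descriptions of $H^{m+1}$.
\end{example}

The tools we use also give the two companion results of \cite{HPWuniq}, its Corollaries 1.3 and 1.4. In both of them $M$ has no boundary.

\begin{cor}\label{cor:compact}
If $M$ is compact and some element of $W$ is positive, then $\dim W=1$.
\end{cor}

\begin{cor}\label{cor:mu}
Let $M$ be complete and $m>1$. If $w_1,w_2\in W$ are linearly independent and $\mu(w_1)=\mu(w_2)$, then $w_2$ is a constant multiple of $w_1\circ\phi$ for some isometry $\phi$ of $M$.
\end{cor}

The original proof of Theorem \ref{thm:Uniqueness} goes through a description of all complete simply connected manifolds with $\dim W>1$. This draws on the theory developed in \cite{HPWrigid}, where one integrates a Lie algebra of Killing vector fields of dimension $\binom{\dim W}{2}$, studies its orbits and singular set, and determines $W$ on the resulting warped product. A further argument descends from the universal cover. The related uniqueness result \cite[Theorem C]{HPWrigid} rests on the same theory.

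The point of this note is that all of this can be bypassed. We look only at $w_1$ and $w_2$, and we use their positivity from the start. Then $f=w_2/w_1$ is defined on all of $M$, and $K=w_1^2\nabla f$ is a Killing vector field. If $f$ is not constant, the single identity
\[
D_Kf=|K|^2/w_1^2>0
\]
shows both that the flow of $K$ splits off a line from $M$ and that $w_1$ and $w_2$ factor along the splitting. This reduces the theorem to the situation of Example \ref{ex:line}.

The individual steps have precedents. Lemma \ref{lem:basic} is Proposition 1.1 and Lemma 3.1 of \cite{HPWrigid}, and the device of regrouping an iterated warped product comes from the proof in \cite{HPWuniq}. The closest precedent for our splitting argument is in the work of Guti\'errez and Olea on static manifolds. They split a base along a Killing vector field proportional to a gradient, and factor the warping function in the same way, see Proposition 2.2, Remark 2.3 and the proof of Theorem 3.2 in \cite{GO}. A local version for two static potentials in dimension three is \cite[Lemma 2.3]{MT}. Our contribution is to show that this elementary argument suffices for Theorem \ref{thm:Uniqueness}, for every $m$. We prove all of these steps below, and quote only textbook facts. The finer results of \cite{HPWuniq} on the whole space $W$ are neither used nor reproved.

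In section 2 we state the splitting theorem and deduce Theorem \ref{thm:Uniqueness} and Corollary \ref{cor:compact}. The splitting is proved in section 3. Section 4 contains the proof of Corollary \ref{cor:mu} and is not needed for the main theorem.

\medskip
\section{Metrics with two Einstein warping functions}

We begin with two direct consequences of (\ref{eqn:base}).

\begin{lem}\label{lem:basic}
Let $(M,g)$ be a Riemannian manifold, possibly with boundary.
\begin{enumerate}
\item If $w\in W$ and $\nabla w$ both vanish at some point $p$, then $w\equiv0$.
\item If $w_1,w_2\in W$, then $K=w_1\nabla w_2-w_2\nabla w_1$ is a Killing vector field.
\end{enumerate}
\end{lem}

\begin{proof}
Along any curve $\gamma$ starting at $p$, the pair $(w,dw)$ solves the homogeneous linear system $w'=dw(\gamma')$, $\nabla_{\gamma'}dw=w\,q(\gamma',\cdot)$. This gives (1). For (2), the Hessian terms in $\nabla K$ cancel and leave
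\[
g(\nabla_XK,Y)=dw_1(X)\,dw_2(Y)-dw_2(X)\,dw_1(Y),
\]
which is skew-symmetric in $X$ and $Y$.
\end{proof}

The next statement takes the place of the structure theorem of \cite{HPWuniq}.

\begin{thm}\label{thm:split}
Let $(M,g)$ be complete and without boundary. Suppose that $w_1,w_2\in W$ are linearly independent and $w_1>0$. Then
\[
(M,g)=(B\times\Real,\;g_B+u^2dt^2)\qquad\text{and}\qquad w_i=u\,v_i(t),
\]
where $u$ is a positive function on $B$ and $v_1,v_2$ are functions on $\Real$. Moreover, $\partial_t=w_1\nabla w_2-w_2\nabla w_1$.
\end{thm}

When $\dim M=1$, the factor $B$ is a point and $u$ is a constant. We now derive the uniqueness theorem.

\begin{proof}[Proof of Theorem \ref{thm:Uniqueness}]
By (\ref{eqn:base}), $w_1$ and $w_2$ lie in $W$.

Suppose first that they are proportional. After rescaling $g_{F_2}$ we may assume that $w_1=w_2$, and then it is enough to see that $F_1$ and $F_2$ are isometric. For $m>1$ they have the same curvature by (\ref{eqn:fiber}). For $m=1$ and $\partial M=\emptyset$ both are lines. For $m=1$ and $p\in\partial M$ both are circles of length $2\pi/|\nabla w_1|(p)$, since a smooth metric has cone angle $2\pi$.

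Now suppose that they are linearly independent. Then $\partial M=\emptyset$. Indeed, at a boundary point both functions vanish and both gradients are normal, so some non-trivial linear combination would contradict Lemma \ref{lem:basic}(1). Thus $w_1,w_2>0$, and Theorem \ref{thm:split} gives
\[
g_{E_i}=g_B+u^2\left(dt^2+v_i^2g_{F_i}\right),\qquad v_i>0.
\]
That is, $E_i=B\times_uN_i$ with $N_i=\Real\times_{v_i}F_i$. Equation (\ref{eqn:fiber}), applied to this warped product, shows that $N_i$ is Einstein with constant
\[
c=u\Delta_Bu+m|\nabla u|^2+\lambda u^2,
\]
which does not depend on $i$.

Let $k_i$ be the curvature of $F_i$. The curvature operator of $N_i$ is multiplication by $\alpha=-v_i''/v_i$ on $\partial_t\wedge TF_i$ and by $\beta=(k_i-(v_i')^2)/v_i^2$ on $\wedge^2TF_i$, see \cite[Proposition 7.42]{ONeill}. The Einstein condition therefore reads
\[
m\alpha=c,\qquad \alpha+(m-1)\beta=c.
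\]
So $\alpha=c/m$, and also $\beta=c/m$ unless $m=1$, in which case $\wedge^2TF_i=0$. Hence $N_i$ has constant curvature $c/m$. It is simply connected, and it is complete because a warped product of complete manifolds is complete \cite[Lemma 7.40]{ONeill}. Two complete simply connected manifolds with the same dimension and the same constant curvature are isometric, by the Killing--Hopf theorem. If $\psi:N_1\to N_2$ is an isometry, then so is $\mathrm{id}_B\times\psi:E_1\to E_2$.
\end{proof}

\begin{rem}
In the second case $v_1$ and $v_2$ are independent positive solutions of $v''=-(c/m)v$ on $\Real$, which forces $c<0$. So whenever the warping function is not unique up to scale, the Einstein manifold is $B\times_uH^{m+1}$, with $H^{m+1}$ of curvature $c/m$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Let $w_1,w_2\in W$ with $w_1>0$, and let $C$ be the maximum of $w_2/w_1$. Then $Cw_1-w_2$ attains a minimum equal to zero, so it vanishes identically by Lemma \ref{lem:basic}(1).
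\end{proof}

\medskip
\section{The splitting of the base}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Set $f=w_2/w_1$ and
\[
K=w_1\nabla w_2-w_2\nabla w_1=w_1^2\nabla f.
\]
For any $p\in M$, the function $w_1(p)w_2-w_2(p)w_1$ is a non-zero element of $W$ that vanishes at $p$, and its gradient at $p$ is $K|_p$. So by Lemma \ref{lem:basic}, $K$ is a Killing vector field without zeros. Its integral curves have constant speed and $M$ is complete, so its flow $\phi_t$ is defined for all $t$.

Call a connected component of a level set of $f$ a \emph{leaf}. The leaves are the maximal integral manifolds of $\ker df=K^\perp$. Since $\phi_t$ preserves $g$ and $K$, it preserves $K^\perp$ and so permutes the leaves. For each leaf $B$, the map
\[
\Phi:B\times\Real\to M,\qquad \Phi(x,t)=\phi_t(x),
\]
sends $\partial_t$ to $K$ and $TB$ isometrically onto $K^\perp$. As $|K|$ is constant along the flow, $\Phi$ is a local diffeomorphism with
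\[
\Phi^*g=g_B+u^2dt^2,\qquad u=|K|\big|_B.
\]
The images of these maps are open and cover $M$. Any two of them are equal or disjoint, because the flow permutes the leaves. Since $M$ is connected, each $\Phi$ is onto.

Fix a leaf $B$. Every $\phi_t(B)$ is a leaf, so $f\circ\Phi(x,t)=h(t)$ depends only on $t$. Differentiating in $t$ gives
\begin{equation}\label{eqn:key}
h'(t)=D_Kf=\frac{|K|^2}{w_1^2}=\frac{u(x)^2}{w_1(\Phi(x,t))^2}>0.
\end{equation}
Thus $\Phi(x,t)$ determines $t$, and then also $x$, so $\Phi$ is an isometry. Finally, (\ref{eqn:key}) and $w_2=fw_1$ say that
\[
w_1\circ\Phi=u\cdot\frac{1}{\sqrt{h'(t)}},\qquad w_2\circ\Phi=u\cdot\frac{h(t)}{\sqrt{h'(t)}}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:Uniqueness}.

\medskip
\section{Isometries between warping functions}

Here $m>1$. We first recall the computation of Kim and Kim \cite[Proposition 5]{KK} showing that $\mu(w)$ is constant for $w\in W$. Let $\tau=\mathrm{tr}\,q$, so that
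\[
\mu(w)=(m-1)|\nabla w|^2+(\tau+\lambda)w^2.
\]
Take the divergence of (\ref{eqn:base}), using $\mathrm{div}\,\Hess w=d\Delta w+\Ric(\nabla w,\cdot)$ and the contracted Bianchi identity $2\,\mathrm{div}\,q=d\tau$. The result is
\[
(m-1)\,q(\nabla w,\cdot)+(\tau+\lambda)\,dw+\tfrac12 w\,d\tau=0,
\]
and $2w$ times the left hand side is $d\mu(w)$. By polarization,
\[
\langle v,w\rangle=g(\nabla v,\nabla w)+\frac{\tau+\lambda}{m-1}\,vw
\]
is constant for all $v,w\in W$.

\begin{proof}[Proof of Corollary \ref{cor:mu}]
Put $a=\langle w_1,w_1\rangle=\langle w_2,w_2\rangle$ and $b=\langle w_1,w_2\rangle$. The Killing vector field $K=w_1\nabla w_2-w_2\nabla w_1$ satisfies
\begin{equation}\label{eqn:action}
D_Kw_1=bw_1-aw_2,\qquad D_Kw_2=aw_1-bw_2.
\end{equation}
Hence $D_KD_Kw_1=(b^2-a^2)w_1$, and along the flow $\phi_t$ of $K$ we have
\[
w_1\circ\phi_t=\left(s'(t)+bs(t)\right)w_1-as(t)\,w_2,
\]
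where $s''=(b^2-a^2)s$, $s(0)=0$ and $s'(0)=1$.

If $a\neq0$, then $s'+bs$ has a zero $t_0$. Indeed, it oscillates when $b^2<a^2$. It equals $1+bt$ with $b\neq0$ when $b^2=a^2$. Otherwise it equals $\cosh\delta t+(b/\delta)\sinh\delta t$ with $\delta=\sqrt{b^2-a^2}<|b|$. The isometry $\phi=\phi_{t_0}$ has the required property.

If $a=0$, then every zero of $w_i$ is a critical point, so $w_i$ has no zeros by Lemma \ref{lem:basic}(1). Changing signs if necessary, we may assume that $w_1,w_2>0$. In the splitting of Theorem \ref{thm:split} we have $K=\partial_t$, so (\ref{eqn:action}) gives $w_1=C_1ue^{bt}$ and $w_2=C_2ue^{-bt}$ for positive constants $C_1,C_2$. We can then take $\phi(x,t)=(x,-t)$.
\end{proof}

\end{document}
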